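\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,booktabs,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Torsion $\Z/5\Z$: exact rank five]{The Dujella--Peral curve with torsion $\Z/5\Z$: exact rank five over $\Q$ and over $\CC$, with generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dujella and Peral constructed an elliptic curve with torsion group $\Z/5\Z$ and rank at least $5$ over the function
field of a genus-one curve $C'$, and left its exact rank open. We prove that the rank is $5$. More strongly, every point
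over $\CC(C')$ is already defined over $\Q(C')$. The five known points and the torsion generate a subgroup of index $32$,
and we give generators of the whole group. For the underlying curve over $\Q(k)$, the rank over $\CC(k)$ is $4$ and the
index is $16$. The proof compares the Galois modules obtained from a $2$-descent and a $5$-isogeny descent. It is
unconditional and needs no $L$-polynomials of surfaces.
\end{abstract}

\maketitle

\section{Results}

On Tate's normal form
\[
E_t:\ y^2+(1-t)\,xy-t\,y=x^3-t\,x^2
\]
the point $T=(0,0)$ has order $5$. The singular fibres lie over four values of $t$, which we call the \emph{cusps}. They
have type $I_5$ for $t=0,\infty$ and type $I_1$ for $t^2-11t-1=0$. Completing the square gives
\[
\bigl(2y+(1-t)x-t\bigr)^2=\mathscr D_t(x),\qquad \mathscr D_t(x)=4x^3+(t^2-6t+1)x^2+2(t^2-t)x+t^2 .
\]

Rank $4$ over a rational function field was first reached for this torsion group by Eroshkin (see \cite{Dtab,DP}).
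Dujella and Peral \cite{DP} found two more curves of rank $4$ over $\Q(k)$. From the second they obtained infinitely many
curves over $\Q$ with torsion $\Z/5\Z$ and rank at least $5$, which is the current record. That second curve is $E=E_t$,
where
\[
t=-\frac{z^4-3z^2+1}{2(z^2-4)(4z^2-1)},\qquad z=\frac{2(k^2+k-1)}{k^2-4k-1},
\]
and it acquires a fifth independent point over the function field of
\[
C':\ w^2=-5\,(3k^4+116k^3-218k^2-116k+3).
\]
Put $U=5(z^2-1)/(z^2+1)$; the parameters of \cite{DP} are $s=3z$ and $u=U/3$. Their five points $P_1,\dots,P_5$ have
$x$-coordinates
\begin{gather*}
x_1=-\frac{8t+1}{20(10t+1)},\qquad x_2=\frac{t(27t+4)}{4(8t+1)},\\
x_3=\frac{p_9(U)}{800(U-3)(U-5)^2(U+5)(U^2+4U+15)^2},\qquad x_4=x_3\big|_{U\mapsto-U},\\
x_5=-\frac{(z^2-z-1)\,p_7(z)}{(z-2)^2(z+1)^2(z+2)(2z+1)^2(3z^2+2z-13)},
\end{gather*}
where
\begin{align*}
p_9(U)={}&U^9-109U^8-148U^7+6148U^6+25750U^5-118750U^4\\
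&-272500U^3+1062500U^2-3359375U+6171875,\\
p_7(z)={}&2z^7+7z^6-6z^5-43z^4-21z^3+64z^2+62z+14 .
\end{align*}
Theorem~3 of \cite{DP} says that $E(\Q(C'))$ has rank at least $5$. The authors expected equality, but their method for
upper bounds required point counts that were out of reach. We prove equality, also after any extension of the constants.

\begin{theorem}[Exact rank]\label{thm:rank}
For every subfield $F$ of $\CC$,
\[
E(F(C'))=E(\Q(C'))\cong\Z/5\Z\times\Z^5,\qquad E(F(k))=E(\Q(k))\cong\Z/5\Z\times\Z^4 .
\]
\end{theorem}

These groups have no $2$-torsion, so division by $2$ is unique whenever it is possible.

\begin{theorem}[Generators]\label{thm:gen}
After changing the signs of $P_2$ and $P_4$ if necessary, the points
\[
P_1,\qquad\frac{P_1+P_2}2,\qquad\frac{P_1+P_3}2,\qquad\frac{P_1+P_2+P_3+P_4}4,\qquad\frac{P_1+P_2+2P_5}4
\]
exist in $E(\Q(C'))$ and form a basis modulo $\langle T\rangle$. The first four form a basis of $E(\Q(k))$ modulo
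$\langle T\rangle$. Thus $\langle T,P_1,\dots,P_5\rangle$ has index $32$ in $E(\Q(C'))$, and
$\langle T,P_1,\dots,P_4\rangle$ has index $16$ in $E(\Q(k))$. The two Mordell--Weil lattices have determinants $87552$
and $720$.
\end{theorem}

\begin{corollary}\label{cor}
The elliptic surfaces defined by $E$ over $C'$ and over the $k$-line have geometric Picard numbers $135$ and $70$. If
$c\in\Q^\times$ is not a square, the quadratic twist of $E$ by $c$ has no nonzero point over $\Q(C')$.
\end{corollary}

\section{Lower bounds}\label{sec:lower}

\subsection*{A tower of double covers}
Let
\[
h=5(z^2+1),\qquad d=-5(3z^2+2z-13),\qquad q=z^8-4z^6+z^4-4z^2+1 .
\]
We may take $\sqrt h=5(k^2+1)/(k^2-4k-1)$ and $\sqrt d=w/(k^2-4k-1)$. So there is a tower of quadratic extensions
$K_0\subset K_1\subset\dots\subset K_4$, with
\[
K_0=\Q(t),\quad K_1=\Q(z^2),\quad K_2=\Q(z),\quad K_3=K_2(\sqrt h)=\Q(k),\quad K_4=K_3(\sqrt d)=\Q(C').
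\]
Writing $b=(z^2-4)(4z^2-1)$, we have
\[
8t+1=-\frac{5z^2}{b},\quad 10t+1=-\frac{(z^2+1)^2}{b},\quad 18t+1=-\frac{5(z^2-1)^2}{b},\quad
t^2-11t-1=\frac{25q}{4b^2}.
\]
The polynomial $d$ is coprime to $b$, $q$ and $z^4-3z^2+1$. It follows that $K_4/K_0$ is unramified over the cusps.

We shall use the following six quadratic extensions inside $K_4$.

\medskip
\begin{center}
\begin{tabular}{llll}
\toprule
$i$ & $L_i/L_i^+$ & the branch points lie over & $a_i$\\
\midrule
$1$ & $K_1/K_0$ & $t=-1/18$, $t=-1/10$ & $1$\\
$2$ & $K_2/K_1$ & $t=-1/8$ & $1$\\
$3$ & $K_1(z\sqrt h)/K_1$ & $t=-1/8$, $t=-1/10$ & $h$\\
$4$ & $K_1(\sqrt h)/K_1$ & $t=-1/8$, $t=-1/10$ & $h$\\
$5$ & $K_2(\sqrt d)/K_2$ & $d=0$ & $d$\\
$6$ & $K_2(\sqrt{dh})/K_2$ & $d=0$, $t=-1/10$ & $dh$\\
\bottomrule
\end{tabular}
\end{center}

\medskip
Put $\Kb=\Qb(C')$ and $M=E(\Kb)$, a finitely generated group. Let $M_i$ be the group of points of $E(\Qb L_i)$ that are
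negated by the involution of $\Qb L_i/\Qb L_i^+$. It is stable under $G_\Q=\Gal(\Qb/\Q)$, and $\Gal(K_4/K_2)$ acts on it by
the quadratic character of $a_i$. Decomposing first under $\Gal(K_4/K_2)$, and then under $\Gal(K_3/K_1)$ and
$\Gal(K_1/K_0)$, gives
\begin{equation}\label{eq:dec}
M\otimes\Z[\tfrac12]=\bigl(E(\Qb(t))\oplus M_1\oplus\dots\oplus M_6\bigr)\otimes\Z[\tfrac12].
\end{equation}

From \cite[\S\S2, 4]{DP} we take only the following identities. The values $\mathscr D_t(x_1)$ and $\mathscr D_t(x_2)$ are
$5(10t+1)(18t+1)$ and $(8t+1)(18t+1)$ times squares in $K_0$. The values $\mathscr D_t(x_3)$ and $\mathscr D_t(x_4)$ are
$2(5+U)=100z^2/h$ and $2(5-U)=100/h$ times squares in $K_1$. The value $\mathscr D_t(x_5)$ is $d$ times a square in $K_2$.
Hence
\[
P_i\in M_i\cap E(L_i)\qquad(1\le i\le5).
\]

\subsection*{Heights}
Let $\Qb(t)\subseteq L\subseteq\Kb$ and $N=[L:\Qb(t)]$. The surface over $L$ has $2N$ fibres of type $I_5$, no other
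reducible fibres, and $\chi=N$. Put $\hat h(P)=\langle P,P\rangle/N$, where $\langle\,,\rangle$ is the height pairing on
$E(L)$; this does not depend on $L$. For $P=(x,y)$, Shioda's formula \cite{SS} reads
\begin{equation}\label{eq:height}
N\hat h(P)=2N+\nu-\sum_v\operatorname{contr}_v(P).
\end{equation}
Here $\nu=2(P\cdot O)$ counts, with multiplicity, the poles of $x$ where $t$ is finite and the poles of $x/t^2$ where
$t=\infty$. The contribution of an $I_5$ fibre is $0$, $4/5$ or $6/5$ according as $P$ meets the component $0$, $\pm1$ or
$\pm2$. It is determined by the values of $x$ at $v$:

\medskip
\begin{center}
\begin{tabular}{llll}
\toprule
$\operatorname{contr}_v(P)$ & $0$ & $4/5$ & $6/5$\\
\midrule
$t=0$ & $x\ne0$ & $x=0$, $x/t\ne1$ & $x/t=1$\\
$t=\infty$ & $x/t^2\ne0$ & $x/t^2=0$, $x/t\ne0$ & $x/t=0$\\
\bottomrule
\end{tabular}
\end{center}

\medskip
\begin{lemma}\label{lem:height}
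The torsion subgroup of $M$ is $\langle T\rangle$, and each $M_i$ is torsion-free. The points $P_1,\dots,P_5$ are pairwise
orthogonal, with $\hat h(P_i)=9/5,\,1,\,5,\,5,\,19/10$. No $P_i$ is divisible in $M_i$ by an integer $m>1$.
\end{lemma}

\begin{proof}
The point $T$ generates the component group of each $I_5$ fibre. If $P\notin\langle T\rangle$, averaging
\eqref{eq:height} over the five points $P+jT$ therefore gives
\[
\hat h(P)\ge2-2\cdot\tfrac45=\tfrac25 .
\]
So the torsion is $\langle T\rangle$. This group is defined over $K_0$ and has odd order, so it meets $M_i$ trivially.
Orthogonality follows from the Galois invariance of the pairing.

All terms of \eqref{eq:height} scale with the degree, so they can be evaluated over any field containing $t$ and $x$. The
polynomial $p_9$ is coprime to the denominator of $x_3$ and to $U^2-5$, and $t=(5-U^2)/(10(U^2-9))$. The polynomial $p_7$
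is coprime to the denominator of $x_5$ and to $z^2+z-1$, and $x_5/t\equiv1\pmod{z^2-z-1}$. We obtain:

\medskip
\begin{center}
\begin{tabular}{lllll}
\toprule
 & $N$ & $\nu$ & contributions over $t=0$ & contributions over $t=\infty$\\
\midrule
$x_1$ & $1$ & $1$ & $0$ & $6/5$\\
$x_2$ & $1$ & $1$ & $6/5$ & $4/5$\\
$x_3,x_4$ & $2$ & $8$ & $0$ & $4/5+6/5$\\
$x_5$ & $4$ & $4$ & $6/5+6/5$ & $4/5+6/5$\\
\bottomrule
\end{tabular}
\end{center}

\medskip\noindent
This gives the stated heights.

By \eqref{eq:height}, the function $\frac52[L_i:K_0]\,\hat h$ takes integer values on $M_i$. Its values at
$P_1,\dots,P_5$ are $9,10,50,50,38$. So $P_i=mR$ with $m>1$ requires $i=1$, $m=3$, or $i\in\{3,4\}$, $m=5$. In the first
case $\hat h(R)=1/5$, which is too small. In the second case $P_i$ would meet the identity component of every $I_5$ fibre,
contrary to the table.
\end{proof}

\section{Upper bounds}\label{sec:upper}

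Let $\Omega\subset\Qb$ be the quadratic closure of $\Q$, so that $\Gal(\Omega/\Q)$ is a pro-$2$ group. We first show that
all the $M_i$ are defined over $\Omega$. A $2$-descent over $\Omega$ then bounds their ranks and determines the Galois
action modulo $2$. The $5$-isogeny imposes a second restriction on this action, and in Section~\ref{sec:five} we combine
the two.

We shall use Minkowski's lemma: a finite subgroup of $\mathrm{GL}_n(\Z)$ that is trivial modulo $2$ has exponent at most
$2$, and one that is trivial modulo $5$ is trivial.

\subsection*{Data}
Let $V=E_{-1/18}[2]$. The roots of $d$ are $(-1\pm2\sqrt{10})/3$.

\begin{lemma}\label{lem:fibres}
Let $\alpha$ be a root of $d$.
\begin{enumerate}
\item[(a)] The $G_\Q$-module $V$ has exactly one nonzero fixed vector, and its splitting field is $\Q(\sqrt{10})$.
\item[(b)] The curves $E_{-1/8}$, $E_{-1/10}$ and $E_{t(\alpha)}$ have no point of order $2$ over $\Omega$.
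\item[(c)] The specialisation of $P_1$ at $z=\alpha$ does not lie in $2E_{t(\alpha)}(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_t(n)=n(n+1)^2-t(n-1)^2$, a monic cubic of discriminant $16t(t^2-11t-1)$. We have
\[
16\,\mathscr D_t\bigl(-(n+1)^2/4\bigr)=g_t(n)\,g_t(-2-n),
\]
and the two factors are coprime when $t\ne0$. So on a smooth fibre the points of order $2$ correspond to the roots of
$g_t$. Now $18g_{-1/18}=(2n+1)(9n^2+14n+1)$, which proves (a). The polynomials
\[
8g_{-1/8}=8n^3+17n^2+6n+1,\qquad 10g_{-1/10}=10n^3+21n^2+8n+1
\]
have no root modulo $3$, so they are irreducible over $\Q$.

At the two primes of $\Q(\sqrt{10})$ above $31$, the pair $(\alpha,t(\alpha))$ reduces to $(11,-3)$ and to $(9,2)$. Both
reduced fibres are smooth. The cubic $g_{-3}=n^3+5n^2-5n+3$ has no root in $\F_{31}$, so $g_{t(\alpha)}$ is irreducible
over $\Q(\sqrt{10})$. An irreducible cubic stays irreducible in a tower of quadratic extensions, and (b) follows.

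At the second prime, $x_1\equiv-1$, and $\mathscr D_2=4x^3-7x^2+4x+4$ has the root $17$. Since $-1-17\equiv13$ is not a
square modulo $31$, the reduction of $P_1$ is not a double. So $P_1(\alpha)$ is not a double over $\Q(\sqrt{10})$. By (b),
a half of $P_1(\alpha)$ over $\Omega$ would be unique, hence defined over $\Q(\sqrt{10})$.
\end{proof}

Put $e=dh/25=-(z^2+1)(3z^2+2z-13)$. For $c\in\Q^\times$ consider the curves of genus one
\[
X_c:\ \eta^2=c\,e(z),\qquad J_c:\ Y^2=X(X^2-20cX+260c^2).
\]
The polynomials $A=z^2-16z-1$ and $B=49z^4+12z^3+6z^2-52z+209$ satisfy $A^4-20A^2e+260e^2=B^2$. Hence
\[
\pi:X_c\to J_c,\qquad\pi(z,\eta)=\bigl(c^2A^2/\eta^2,\ c^3AB/\eta^3\bigr)
\]
is a morphism of degree $4$, with $\pi(z,-\eta)=-\pi(z,\eta)$. The composite $C'\to X_1\to J_1$ has degree $8$, so
$\operatorname{Jac}(C')[5]\cong J_1[5]$.

\begin{lemma}\label{lem:J}
\leavevmode
\begin{enumerate}
\item[(a)] The $G_\Q$-modules $J_1[5]$ and $J_1[5]\otimes\mu_5^{-1}$ are irreducible, and on each of them the image of
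$G_\Q$ has order divisible by $5$.
\item[(b)] The points $\pi(-2,5)$ and $\pi(1/2,15/4)$ are linearly independent in $J_1(\Q)/5J_1(\Q)$.
\item[(c)] We have $\pi(2,15)\notin5J_{-15}(\Q)$ and $\pi(-1/2,265/4)\notin5J_{265}(\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\#J_1(\F_3)=6$, Frobenius at $3$ has characteristic polynomial $\lambda^2+2\lambda+3$, which is irreducible modulo
$5$. At $13$ the reduction has type $I_2$, so inertia acts on $J_1[5]$ through a group of order $5$. It acts trivially on
$\mu_5$. This proves (a).

The four points in (b) and (c) have $X=49$, $49/9$, $841$ and $841$. For $c=1,-15,265$ the discriminant of $J_c$ has
$5$-adic valuation $3,9,9$. So the equation is minimal at $5$, and it reduces to $Y^2=X^3$. The component group has order
at most $4$, and the group of nonsingular points over $\F_5$ is killed by $5$. Therefore a point whose $X$-coordinate is a
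$5$-adic unit is not in $5J_c(\Q_5)$. This applies to all four points, and proves (c).

Finally, $\#J_1(\F_{41})=40$. Modulo $41$ the first point of (b) becomes $(8,0)$, which has order $2$. The second point has
$X=10$, and doubling it three times gives $X=4,33,4$. It is therefore not killed by $8$, so it is not in $5J_1(\F_{41})$.
In a linear relation modulo $5$ the coefficient of the second point must thus vanish. By the previous paragraph, so must
that of the first.
\end{proof}

\subsection*{Descent by $2$}
Let $F\subseteq\Qb$, and let $L$ be a field between $F(t)$ and $FK_4$. Places of $L$ are always taken trivial on $F$. Let
$S(L)\subseteq H^1(L,E[2])$ be the group of classes that vanish on the inertia group of every place. Over the maximal
unramified extension of a completion of $L$, the identity component of $E$ is divisible and the component group has order
$1$ or $5$. Hence the Kummer map $P\mapsto[P]$ embeds $E(L)/2E(L)$ in $S(L)$.

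We have
\begin{equation}\label{eq:S0}
S(F(t))=0 .
\end{equation}
Indeed, $g_t(n)=0$ defines the cubic extension $F(n)/F(t)$, and $H^1(F(t),E[2])$ is the kernel of the norm from
$F(n)^\times/F(n)^{\times2}$ to $F(t)^\times/F(t)^{\times2}$. A class in $S(F(t))$ has even valuation everywhere on the
$n$-line, so it is represented by a constant. Its norm is the cube of that constant, so the constant is a square. In
particular $E(\Qb(t))=\langle T\rangle$.

\begin{lemma}\label{lem:step}
Let $L/L^+$ be a quadratic extension of such fields, with involution $\tau$. Let $v$ run over its branch places, with
residue fields $\kappa_v$ and fibres $E_v$. Restriction identifies $H^1(L^+,E[2])$ with $H^1(L,E[2])^\tau$, and:
\begin{enumerate}
\item[(a)] the sequence $0\to S(L^+)\to S(L)^\tau\to\bigoplus_vE_v(\kappa_v)[2]$ is exact;
\item[(b)] $1+\tau$ maps $S(L)$ into $S(L^+)$, with kernel $S(L)^\tau$;
\item[(c)] if all $E_v(\kappa_v)[2]$ vanish and $W=\{P\in E(L):P^\tau=-P\}$, then $P\mapsto[P]$ embeds $W/2W$ in
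$S(L^+)$, and every class in the image is trivial over each completion $L^+_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree $[L:F(t)]$ is a power of $2$, so $E(L)[2]=0$. The first assertion is then the inflation--restriction sequence.

Away from the branch places, $L$ and $L^+$ have the same inertia groups. At a branch place $E$ has good reduction, and the
restriction of a class to the inertia group $I_v$ lies in
$\operatorname{Hom}(I_v,E[2])^{G_{\kappa_v}}=E_v(\kappa_v)[2]$. This gives (a).

Under our identification, $1+\tau$ is the corestriction. By the double coset formula it preserves vanishing on all inertia
groups, which gives (b).

For (c), let $P\in W$. If $P=2R$ with $R\in E(L)$, then $R+R^\tau\in E(L)[2]=0$, so $R\in W$. Thus the map is injective.
The class $[P]$ is $\tau$-invariant, so it lies in $S(L^+)$ by (a). At the place above $v$, the reduction of $P$ equals its
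own negative and is therefore $O$. The kernel of reduction is $2$-divisible, so $[P]$ is trivial over the completion of $L$.
That completion has the same residue field as $L^+_v$, and $[P]$ is unramified at $v$. Hence $[P]$ is trivial over $L_v^+$.
\end{proof}

\subsection*{Descent by the $5$-isogeny}
Let $\varphi:E\to E'=E/\langle T\rangle$ be the quotient map, and put $M'=E'(\Kb)$. The dual isogeny $\hat\varphi$ has
kernel $\mu_5$, and there is an exact sequence
\begin{equation}\label{eq:five}
\mu_5\longrightarrow M'/\varphi M\xrightarrow{\ \hat\varphi\ }M/5M\longrightarrow M/\hat\varphi M'\longrightarrow0 .
\end{equation}
Kummer theory gives embeddings
\[
\delta:M/\hat\varphi M'\hookrightarrow\Kb^\times/\Kb^{\times5},\qquad
\delta':M'/\varphi M\hookrightarrow\bigl(\Kb^\times/\Kb^{\times5}\bigr)\otimes\mu_5^{-1}.
\]
Let $\Sigma\subset C'(\Qb)$ be the set of points over $t=0,\infty$, and let $\Sigma'$ be the set of points over the other
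two cusps. Over a completion of $\Kb$, both isogenies are surjective on identity components. The component group of $E$ is
trivial outside $\Sigma$. That of $E'$ is trivial outside $\Sigma'$: at a point of $\Sigma$, $T$ generates the component
group of the Tate curve $E$, so $E'$ has type $I_1$. Taking divisors modulo $5$ therefore gives maps
\begin{equation}\label{eq:div}
M/\hat\varphi M'\longrightarrow\F_5[\Sigma],\qquad M'/\varphi M\longrightarrow\F_5[\Sigma']\otimes\mu_5^{-1}.
\end{equation}
They commute with $\Gal(\Kb/\Q(z))$, and their kernels embed in $J_1[5]$ and $J_1[5]\otimes\mu_5^{-1}$ respectively.

\begin{lemma}\label{lem:omega}
Both maps \eqref{eq:div} are injective, and $M_i\subseteq E(\Omega L_i)$ for every $i$.
\end{lemma}

\begin{proof}
Let $\Lambda=M/\langle T\rangle$, and let $\Gamma$ be the finite image of $G_\Q$ in $\operatorname{Aut}\Lambda$. A point of
$C'$ lying over a value $t\in\Omega\cup\{\infty\}$ is defined over $\Omega$. This applies to the branch points of the tower
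and to $\Sigma\cup\Sigma'$.

We first show that $5\nmid\#\Gamma$. Let $\Omega'$ be the compositum of $\Omega$ and the splitting fields of the cubics
$g_t$ at the finitely many branch values. Apply \eqref{eq:S0} and Lemma~\ref{lem:step}(a),(b) along the tower, with
$F=\Qb$. This gives a finite filtration of $S(\Kb)$ whose graded pieces are subquotients of sums of the modules $E_v[2]$.
So $G_{\Omega'}$ acts unipotently on $\Lambda/2\Lambda\subseteq S(\Kb)$. By Minkowski's lemma its image in $\Gamma$ is a
$2$-group. Hence $\#\Gamma$ has no prime factor other than $2$ and $3$.

Suppose that one of the maps \eqref{eq:div} has a nonzero kernel. By Lemma~\ref{lem:J}(a), the kernel is the whole
irreducible two-dimensional module $J_1[5]$ or $J_1[5]\otimes\mu_5^{-1}$. By \eqref{eq:five}, this module is then a
composition factor of $\Lambda/5\Lambda$. This forces $5\mid\#\Gamma$, a contradiction.

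The group $G_\Omega$ acts trivially on the targets of \eqref{eq:div}, since $\mu_5\subset\Omega$. By \eqref{eq:five} it
acts unipotently on $\Lambda/5\Lambda$. By Minkowski's lemma its image in $\Gamma$ is a $5$-group, and so it is trivial.
As $M_i$ embeds in $\Lambda$, the lemma follows.
\end{proof}

\subsection*{The two restrictions}
Take $F=\Omega$, and let $\tau$ denote $z\mapsto-z$. By \eqref{eq:S0} and Lemma~\ref{lem:step}(b), every class in
$S(\Omega K_1)$ is invariant under $\Gal(K_1/K_0)$. Lemmas~\ref{lem:step}(a) and~\ref{lem:fibres}(b) now give
\begin{equation}\label{eq:S1}
S(\Omega K_1)\hookrightarrow V,\qquad S(\Omega K_2)^\tau=S(\Omega K_1),
\end{equation}
compatibly with the action of $G_\Q$.

\begin{lemma}\label{lem:mod2}
For $1\le i\le6$ there is an embedding of $G_\Q$-modules $M_i/2M_i\hookrightarrow V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:omega} we may work over $\Omega$. For $i=1$ the Kummer map embeds $M_i/2M_i$ in $S(\Omega K_1)$. For
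$i=2,3,4$ the same is true by Lemma~\ref{lem:step}(c). These cases follow from \eqref{eq:S1}.

For $i=5,6$, Lemma~\ref{lem:step}(c) embeds $M_i/2M_i$ in the group $S_d$ of classes in $S(\Omega K_2)$ that are locally
trivial at both roots of $d$. It suffices to show that $1+\tau:S_d\to S(\Omega K_1)$ is injective. By \eqref{eq:S1} its
kernel is $S_d\cap S(\Omega K_1)$, which is a $G_\Q$-submodule of $V$. If it were nonzero, it would contain the unique
nonzero fixed vector of $V$. But Lemma~\ref{lem:fibres}(c) shows that $[P_1]$ is a nonzero fixed vector and is not in $S_d$.
\end{proof}

There are six places of $\Q(z)$ over $t=0,\infty$, and none of them splits over $\Q(\sqrt{10})$. The values of $h$ and $d$
there are as follows.

\medskip
\begin{center}
\begin{tabular}{lllllll}
\toprule
 & $z=-2$ & $z=1/2$ & $z=2$ & $z=-1/2$ & $z^2-z-1=0$ & $z^2+z-1=0$\\
\midrule
$h$ & $25$ & $25/4$ & $25$ & $25/4$ & $5(2+z)$ & $5(2-z)$\\
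$d$ & $25$ & $225/4$ & $-15$ & $265/4$ & $25(z-1)^2$ & $5(10+z)$\\
\bottomrule
\end{tabular}
\end{center}

\medskip\noindent
The last two places have residue field $\Q(\sqrt5)$. The norm of $h$ is $125$ at both, and the norms of $d$ are $625$ and
$25\cdot89$.

\begin{lemma}\label{lem:mod5}
Let $F$ be $\Q$ or $\Q(\sqrt{10})$, and let $c\in F^\times$; if $i\le4$, assume that $c=10$. Suppose that $G_F$ acts on a
point $P\in M_i\setminus5M_i$ by the quadratic character of $c$. Then the divisor of $\delta(P)$ is nonzero modulo $5$, and
$ca_i$ is a square in the residue field of some place of $F(z)$ over $t=0$ or $t=\infty$.
\end{lemma}

\begin{proof}
The group $\Gal(\Kb/F(z))$ acts on $P$ by the quadratic character $\psi$ of $ca_i$. By \eqref{eq:dec}, $P$ is nonzero in
$M/5M$.

We claim that $\psi$ is not a composition factor of $\F_5[\Sigma']\otimes\mu_5^{-1}$. The action on this module is through
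a $2$-group, so otherwise it would contain an eigenvector with character $\psi$. On the stabiliser of a point in the
support of this vector, $\psi$ would be the inverse of the cyclotomic character. This would mean that
\begin{equation}\label{eq:mu}
\mu_5\subset F\bigl(z_0,\sqrt{c\,a_i(z_0)}\,\bigr)\qquad\text{for some root $z_0$ of $q$.}
\end{equation}
For a suitable choice of $\sqrt5$ we have $(z_0-1/z_0)^2=\sqrt5$ and $(z_0+1/z_0)^2=4+\sqrt5$. These numbers have norms
$-5$ and $11$, so $\sqrt5$, $4+\sqrt5$ and $2$ are independent modulo squares in $\Q(\sqrt5)$. Hence $q$ is irreducible
over $\Q(\sqrt{10})$. Now $q$ has a real root $\rho$ between $1.9$ and $2$. Both $\pm\rho$ are roots, $h(\pm\rho)>0$, and
$d(\rho)<0<d(-\rho)$. Fix a real embedding of $F$. Sending $z_0$ to one of $\pm\rho$ makes $c\,a_i(z_0)$ positive. So the
field in \eqref{eq:mu} has a real embedding, and the claim follows.

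By \eqref{eq:five} and Lemma~\ref{lem:omega}, the image of $P$ in $\F_5[\Sigma]$ is therefore nonzero. It is an eigenvector
with character $\psi$, so $\psi$ is trivial on the stabiliser of any point in its support. This says that $ca_i$ is a
square in the residue field of the place of $F(z)$ below that point.
\end{proof}

\section{Rank five: proof of Theorem~\ref{thm:rank}}\label{sec:five}

\subsection*{The groups $M_1,\dots,M_5$}
Let $i\le5$. By Lemmas~\ref{lem:height} and~\ref{lem:mod2}, $M_i$ has rank $1$ or $2$. Suppose that the rank is $2$. Since
$G_\Q$ fixes $P_i$, the representation $M_i\otimes\Q$ is the sum of the trivial character and a character of order at most
$2$. The action on $M_i/2M_i\cong V$ factors through the latter. By Lemma~\ref{lem:fibres}(a), it must be the quadratic
character of $10$.

Apply Lemma~\ref{lem:mod5} to a primitive eigenvector, with $F=\Q$ and $c=10$. It shows that one of $10$, $10h$, $10d$ is a
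square at one of the six places. The table shows that this is false. So $M_i$ has rank $1$, and Lemma~\ref{lem:height}
gives
\begin{equation}\label{eq:Mi}
M_i=\Z P_i\qquad(1\le i\le5).
\end{equation}

\subsection*{The group $M_6$}
Suppose that $M_6\ne0$, and let $F=\Q(\sqrt{10})$. By Lemma~\ref{lem:mod2}, $G_F$ acts trivially on $M_6/2M_6$. By
Minkowski's lemma it acts on $M_6$ through a group of exponent at most $2$. So there is a primitive eigenvector, with the
quadratic character of some $c\in F^\times$.

At the two places of degree $2$, the norm of $dh$ is $5$ or $445$ up to squares. Neither is a square in $F$, so $c\,dh$ is
not a square at these places. By Lemma~\ref{lem:mod5} and the first four columns of the table, we may take
\begin{equation}\label{eq:c}
c\in\{1,\,-15,\,265\}.
\end{equation}
As $c$ is now rational, the corresponding eigenspace of $G_F$ is stable under $G_\Q$. It contains a primitive eigenvector
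$P$ of $G_\Q$, with the character of $c$ or of $10c$. Lemma~\ref{lem:mod5} over $\Q$ excludes $10c$.

Thus $P$ is defined over $\Q(z,\sqrt{c\,dh})=\Q(X_c)$, and it is negated by $\iota:\eta\mapsto-\eta$. Represent
$\delta(P)$ by a function $f\in\Q(X_c)^\times$. By Lemma~\ref{lem:mod5}, the divisor of $f$ is nonzero modulo $5$. Modulo
$5$ it is supported over $t=0,\infty$ and is negated by $\iota$, so only places that split in $X_c$ can occur. These are
$z=-2$ and $z=1/2$ for $c=1$, $z=2$ for $c=-15$, and $z=-1/2$ for $c=265$. Hence
\[
\operatorname{div}f=\sum_Zm_Z\,(Z-\iota Z)+5D ,
\]
where $Z$ runs over the points of $X_c(\Q)$ listed in Lemma~\ref{lem:J}, the divisor $D$ is rational, and some $m_Z$ is not
divisible by $5$. The image of a principal divisor under $\pi$ has sum zero on $J_c$. Therefore
\[
2\sum_Zm_Z\,\pi(Z)\in5J_c(\Q).
\]
This contradicts Lemma~\ref{lem:J}(b) or (c), for each of the values \eqref{eq:c}. So $M_6=0$.

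\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We have shown that $E(\Qb(t))=\langle T\rangle$, that \eqref{eq:Mi} holds, and that $M_6=0$. By \eqref{eq:dec} and
Lemma~\ref{lem:height}, $M\cong\Z/5\Z\times\Z^5$, and the index of $\langle T,P_1,\dots,P_5\rangle$ in $M$ is a power of
$2$. This subgroup is fixed by $G_\Q$, and $M$ has no $2$-torsion. Hence all of $M$ is fixed, that is, $M=E(\Q(C'))$. The
subgroup fixed by $w\mapsto-w$ is $E(\Qb(k))=E(\Q(k))$, and it has rank $4$.

The group $E(\CC(C'))$ is finitely generated, hence countable. A point not defined over $\Kb$ would have uncountably many
conjugates under $\operatorname{Aut}(\CC/\Qb)$. So $E(\CC(C'))=M$, and the theorem follows for every $F\subseteq\CC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The two surfaces have $32$ and $16$ fibres of type $I_5$. The Shioda--Tate formula \cite{SS} gives $2+4\cdot32+5=135$ and
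$2+4\cdot16+4=70$. A point of the twist by $c$ is a point of $M$ negated by some element of $G_\Q$. It is therefore killed
by $2$, and so it is zero.
\end{proof}

\section{Generators: proof of Theorem~\ref{thm:gen}}

If $\sigma$ is an involution of a lattice $\Lambda$, with eigenlattices $\Lambda^\pm$, then $1-\sigma$ embeds
$\Lambda/(\Lambda^+\oplus\Lambda^-)$ in $\Lambda^-/2\Lambda^-$. Let $W$ be the group of points of $E(K_3)$ negated by
$\Gal(K_3/K_2)$. It has rank $2$, and its eigenlattices under $\Gal(K_3/K_1)$ are $\Z P_3$ and $\Z P_4$. Working modulo
$\langle T\rangle$ and using \eqref{eq:Mi}, we get $E(K_1)=\langle T,P_1\rangle$ and
\begin{equation}\label{eq:index}
\begin{aligned}
\bigl[E(K_2):E(K_1)\oplus\Z P_2\bigr]&\le2, &\qquad \bigl[W:\Z P_3\oplus\Z P_4\bigr]&\le2,\\
\bigl[E(K_3):E(K_2)\oplus W\bigr]&\le4, & \bigl[E(K_4):E(K_3)\oplus\Z P_5\bigr]&\le2 .
\end{aligned}
\end{equation}
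So the two indices in the theorem are at most $32$ and $16$. The listed points would attain these bounds, and it remains to
show that they exist.

The argument for \eqref{eq:S1}, with $F=\Q$, gives $\#S(K_1)\le2$ and $S(K_2)^\tau=S(K_1)$. By Lemma~\ref{lem:step}(b),
$\#S(K_2)\le4$. By \eqref{eq:Mi} and Lemma~\ref{lem:step}(c), the classes $[P_1],\dots,[P_4]$ are nonzero elements of
$S(K_1)$, so they are all equal. Hence the points
\[
Q=\frac{P_1+P_2}2\in E(K_2),\qquad\frac{P_1+P_3}2\in E(K_3),\qquad Q'=\frac{P_3+P_4}2\in W
\]
exist. By \eqref{eq:index}, $P_1,Q$ is a basis of $E(K_2)$ modulo torsion, and $P_3,Q'$ is a basis of $W$. The three
nonzero elements of $S(K_2)$ are therefore
\[
[P_1],\qquad[Q],\qquad[Q-P_2].
\]

By Lemma~\ref{lem:step}(c), $[P_5]$ is a nonzero element of $S(K_2)$ that is locally trivial at $d=0$. By
Lemma~\ref{lem:fibres}(c) it is not $[P_1]$. Changing the sign of $P_2$ interchanges the other two classes, so we may
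assume that $[P_5]=[Q]$.

Lemma~\ref{lem:step}(c) also embeds $W/2W$ in $S(K_2)$. Since $[P_3]=[P_1]$, the classes $[Q']$ and $[Q'-P_4]$ are $[Q]$
and $[Q-P_2]$ in some order. After changing the sign of $P_4$ if necessary, $[Q']=[Q]$.

Thus $(Q+Q')/2\in E(K_3)$ and $(Q+P_5)/2\in E(K_4)$. These are the last two points of the list. By
Lemma~\ref{lem:height}, the determinants of the two lattices are
\[
\frac{16^5}{32^2}\cdot\frac95\cdot1\cdot5\cdot5\cdot\frac{19}{10}=87552,\qquad
\frac{8^4}{16^2}\cdot\frac95\cdot1\cdot5\cdot5=720 .
\]
This completes the proof. \qed

\section{Comparison}

Dujella and Peral proved that $E(\Q(k))$ has rank $4$ by computing $L$-polynomials of degrees $4$ and $8$. For
$E(\Q(C'))$ their method needs $L$-polynomials of degrees $16$ and $20$ \cite[\S4]{DP}. The two ranks left open there are
$r_D=1$ and $r_{Dh}=0$, in agreement with their Nagao averages. They also noticed extra Frobenius eigenvalues modulo $29$,
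and suggested that these might come from sections over a quadratic extension of the constants \cite[\S3]{DP}.
Theorem~\ref{thm:rank} shows that there are no such sections.

Our results do not raise the records $G(\Z/5\Z)\ge4$ and $C(\Z/5\Z)\ge5$ for the rank over $\Q(t)$ and for infinitely many
curves over $\Q$. They show that the generic rank of these two families cannot exceed the records, whatever the field of
constants. We do not treat the first family of \cite{DP}.

The tools have the following origins. Gillibert and Levin \cite{GL} developed descent on elliptic surfaces as a source of
rank bounds that depend on the field of constants, and Ellenberg \cite{El} studied Selmer groups in towers of function
fields. The local analysis behind \eqref{eq:div} is the function field version of Fisher's descent on $E_t$ \cite{Fi}.
Elsenhans and Jahnel \cite{EJ} used Galois module structures to sharpen bounds for Picard numbers. They compare reductions
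of a surface at two primes, whereas we compare the quotients $M/2M$ and $M/5M$ in characteristic zero. For families with a
rational point of order $2$, exact ranks have been obtained by injective specialisation, as in \cite{DP2}.

\section{Computations and use of AI}

This note was written by Claude (Anthropic), an AI system, without computer algebra. The identities showing that
$P_1,\dots,P_5$ lie on $E$ are quoted from \cite{DP}. The remaining calculations are those displayed above. They consist of
polynomial arithmetic of small degree and reductions modulo $3$, $5$, $13$, $31$ and $41$.

\end{document}
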